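\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact electron spectral function of the chiral Hubbard model at finite $U$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the electron removal spectrum of the one-dimensional chiral ($1/r$) Hubbard model at finite on-site energy $U$ and any filling $n\le1$. The energies and weights of the principal spinon-holon band are obtained on every finite ring. In the thermodynamic limit they give an explicit algebraic function of momentum and frequency. All other weight is shown to lie above an explicit energy. Throughout the metallic phase the formula is therefore the exact spectral function in a finite window below the Fermi level. For $U\le W/[n(1+n)]$, where $W$ is the bandwidth, this window contains the whole band. In the Mott insulator the formula is a lower bound.
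\end{abstract}
\maketitle

Solvable models of correlated electrons yield their energy levels far more readily than their matrix elements. Photoemission measures both, and in one dimension it shows how an electron splits into a spinon and a holon. Bosonization gives the line shape only asymptotically near the Fermi point \cite{LL}. Closed results at finite energy are known for the inverse-square $t$-$J$ chain, where double occupancy is excluded. Kato found the one-spinon one-holon part of its hole propagator at half-filling \cite{Kato}, and Arikawa, Saiga and Kuramoto found its addition spectrum \cite{ASK}.

Here we treat the chiral Hubbard model of Gebhard and Ruckenstein, who conjectured its spectrum and deduced a Mott transition at $U=W$ \cite{GR}. Wang and collaborators obtained its Jastrow eigenfunctions, spectrum and constants of motion at $U=\infty$ \cite{WZC,Wang}. At finite $U$ an asymptotic Bethe ansatz \cite{BG} and a Yangian symmetry \cite{GI} are known. To our knowledge, one-electron correlations at finite $U$ have been studied only by perturbative, variational and numerical methods \cite{GL}. We compute the spectral weights exactly. The key observation is that the kinetic and interaction terms generate an Onsager algebra, under which the electron behaves like the spin operator of the superintegrable chiral Potts chain. The relations obeyed by that operator are due to Baxter \cite{Baxter}. Iorgov {\it et al.} solved them in product form, up to one constant for each pair of sectors \cite{Iorgov}. For the Hubbard model we determine the relevant sectors and constants, and we bound the energy of everything else. No conjecture is assumed.

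On a ring of $L$ sites the Hamiltonian is
\begin{equation}
H=\sum_{i\ne j,\sigma}t_{ij}c^\dagger_{i\sigma}c_{j\sigma}
+U\sum_j(n_{j\uparrow}-\tfrac12)(n_{j\downarrow}-\tfrac12)\equiv WT+UD ,
\end{equation}
where $t_{ij}=it(-1)^{i-j}/[(L/\pi)\sin(\pi(i-j)/L)]$, $W=2\pi t>0$ and $U>0$. This is the model of Ref.~\cite{Wang} with a chemical potential $U/2$, up to a constant. The modes
\begin{equation}
\psi_{p\sigma}=L^{-1/2}\sum_je^{ik_pj}c_{j\sigma},\qquad
k_p=-\pi+(2p+1)\pi/L,\qquad 0\le p<L,
\end{equation}
give $T=\sum(k_p/2\pi)\psi^\dagger_{p\sigma}\psi_{p\sigma}$. Let $\Omega$ be the ground state with $N=2M\le L$ electrons, and put $n=N/L$ and $k_F=\pi(n-1)$. The removal spectral function is the sum over eigenstates
\begin{equation}
A(k_p,\omega)=\sum_\Phi|\langle\Phi|\psi_{p\uparrow}|\Omega\rangle|^2\,
\delta(\omega-E_\Phi+E_\Omega).
\end{equation}

To state the result, define on $[-1,1]$
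\begin{equation}
\epsilon(x)=\sqrt{W^2+U^2+2WUx},\qquad \chi(x)=\epsilon(x)+W+Ux .
\end{equation}
A subscript $\mu$ on a function of $x$ means evaluation at $x_\mu=1-2\mu/L$, and a subscript $F$ means evaluation at $x_F=1-2n$. Put $w_a=4^{-a}\binom{2a}{a}$ and
\begin{equation}
\omega_F=\frac{\epsilon_F+Wx_F+U}{4},\quad
\Delta=\frac{\epsilon_F-Wx_F-U}{2n},\quad
\omega_*(k)=\omega_F+\Delta\Big(1+\frac{k_F-k}{2\pi}\Big).
\end{equation}
Equivalently, $\Delta=W-2WU/(W+U+\epsilon_F)$. Thus $0\le\Delta<W$, and $\Delta$ vanishes only when $n=1$ and $U\ge W$.

{\bf Theorem.} {\it The state $\Omega$ is unique, and
\begin{equation}
A(k_p,\omega)=\sum_{\substack{a,b\ge0\\ a+b=M-1-p}}w_aw_bZ_{ab}\,
\delta(\omega-\omega_{ab})+A'(k_p,\omega),
\label{main}
\end{equation}
where $A'\ge0$ vanishes for $\omega<\omega_*(k_p)$. With $I=\{2a+1,2a+2,\dots,N-2b-1\}$ and $\sigma_\mu=(-1)^{\mu-1}$,
\begin{equation}
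\omega_{ab}=\frac12\sum_{\mu\in I}\sigma_\mu\epsilon_\mu-t(k_p+\pi),\qquad
Z_{ab}=\prod_{\mu\in I}\chi_\mu^{\sigma_\mu}
\prod_{\mu,\mu'\in I}(\epsilon_\mu+\epsilon_{\mu'})^{-\sigma_\mu\sigma_{\mu'}} .
\label{weights}
\end{equation}
Let $L\to\infty$ with $N/L\to n$ and $k_p\to k\in(-\pi,k_F)$, where $(n,U)\ne(1,W)$. Then the sum in (\ref{main}) converges weakly to
\begin{equation}
A_0(k,\omega)=\frac{2\sqrt2}{\pi WU}\,
\frac{(\epsilon_s\epsilon_h)^{3/4}}{(\epsilon_s+\epsilon_h)^{3/2}}
\left[\frac{\chi(x_s)\chi(x_h)}{(1-x_s)(x_h-x_F)}\right]^{1/2}
\label{closed}
\end{equation}
for $\omega_-<\omega<\omega_+$, and to zero elsewhere. Here $q=2(k+\pi)/\pi$,
\begin{equation}
\epsilon_{s,h}=\epsilon(x_{s,h})=2\omega+\frac{Wq}{2}\pm\frac{WUq}{4\omega+Wq},
\label{param}
\end{equation}
and the edges are $4\omega_-=\epsilon(x_F+q)+\epsilon_F-Wq$ and $4\omega_+=\epsilon(1)+\epsilon(1-q)-Wq$.}

We begin the proof with the algebra generated by $T$ and $D$. Absorb the phase $e^{ik_0j}$ into $c_{j\sigma}$ and let $z_j=e^{2\pi ij/L}$, so that
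\begin{equation}
\psi_{p\sigma}=L^{-1/2}\sum_jz_j^pc_{j\sigma},\qquad
LT=\sum_{i\ne j,\sigma}\frac{z_i}{z_j-z_i}\,c^\dagger_{i\sigma}c_{j\sigma}.
\label{gauge}
\end{equation}
A hop changes $D$ by $0$ or $\pm1$. The interaction conserves $\sum p$ modulo $L$ and changes it by less than $2L$, so it changes $T$ by $0$ or $\pm1$. These facts are the Dolan-Grady relations \cite{DG},
\begin{equation}
[D,[D,[D,T]]]=[D,T],\qquad [T,[T,[T,D]]]=[T,D].
\label{dg}
\end{equation}
Such relations define the Onsager algebra, and every simple finite-dimensional quotient of that algebra is $sl_2$ \cite{Davies,DR}.

The Lie algebra generated by $T$ and $D$ is closed under Hermitian conjugation. It is therefore a center plus commuting copies of $sl_2$. By (\ref{dg}), $T$ and $D$ project in each copy onto spin components along two unit vectors. The cosine $x\in(-1,1)$ of their angle differs between copies, since otherwise they would generate only a diagonal subalgebra. Writing $\bar x=\sqrt{1-x^2}$, we have
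\begin{equation}
T=\alpha+\sum_xS^3_x,\qquad D=\beta+\frac12\sum_xh_x,\qquad
h_x=2(xS^3_x+\bar xS^1_x),
\label{ons}
\end{equation}
with $\alpha,\beta$ central. The part of $T$ that conserves $D$ and the part of $D$ that conserves $T$ are
\begin{equation}
T_0=\alpha+\frac12\sum_xxh_x,\qquad D_0=\beta+\sum_xxS^3_x .
\label{zero}
\end{equation}
Fock space is an orthogonal sum of irreducible sectors with definite $N_\uparrow,N_\downarrow$. Each sector carries one spin, possibly zero, for each $x$.

Next we find how the electron connects two sectors. Split $c_{j\sigma}$ into $c_{j\sigma}(1-n_{j\bar\sigma})$ and $c_{j\sigma}n_{j\bar\sigma}$. This gives $\psi_p=\psi_p^{(+)}+\psi_p^{(-)}$, where the two parts change $D$ by $\pm\frac12$. Let $\xi\ne0$ be a block of $\psi_{p\sigma}$ from a sector with central values $\alpha,\beta$ to one with $\alpha',\beta'$. The spins act on such blocks by commutators. In this action let ${\sf T}=\sum S^3_x$ and ${\sf D}=\frac12\sum h_x$. Then ${\sf T}\xi=s\xi$ with $s=-k_p/2\pi-\alpha'+\alpha$, and $\xi$ lies in the sum of the ${\sf D}$-eigenspaces $s'$ and $s'+1$, where $s'=-\frac12-\beta'+\beta$.

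Embed the space of blocks in a product of spins $\frac12$, with labels $x_i$ that may repeat, and put
\begin{equation}
J^+(\zeta)=\sum_i\frac{\zeta-x_i}{\bar x_i}S_i^+,\qquad
J^-(\zeta)=\sum_i\frac{\bar x_i}{\zeta-x_i}S_i^- .
\end{equation}

{\bf (A)} {\it We have $|s|\le\frac12$. If $s=\frac12$, then $\beta'=\beta$ and $J^+(\zeta)\xi=J^-(\zeta)^2\xi=0$.}

The one-spin eigenvectors of ${\sf D}$ with eigenvalue $\mp\frac12$ are $(x_i\mp1,\bar x_i)$, and $\exp J^+(\pm1)$ sends them to the down spinor. Hence this exponential maps the subspace $\pm{\sf D}\le c$ onto the subspace ${\sf T}\le c$. Applied to $\xi$, it gives $\xi+J^+(\pm1)\xi+\cdots$, whose terms have ${\sf T}=s,s+1,\dots$. Therefore $s\le s'+1$ and $s\le-s'$, so $s\le\frac12$. A rotation by $\pi$ about the second axis gives $s\ge-\frac12$. If $s=\frac12$, then $s'=-\frac12$ and $J^+(\pm1)\xi=0$, so $J^+(\zeta)\xi=0$ for all $\zeta$. Since $[J^+(\zeta),J^-(\zeta)]=2{\sf T}$, the vector $\xi$ is the top of a doublet. This proves (A).

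The operators at the band edges are especially simple. Call $\psi_0^{(+)}$ and $\psi_{L-1}^{(-)\dagger}$ type I, and call $\psi_{L-1}^{(+)}$ and $\psi_0^{(-)\dagger}$ type II.

{\bf (B)} {\it A nonzero block of $\psi_0$ or $\psi_{L-1}$ connects sectors whose spins differ for at most one $x$. An operator of type I or II is a sum of terms $O(x)$, $-1\le x\le1$, that change $T_0$ by $(x-1/L)/2$ or $(x+1/L)/2$ respectively. For $|x|<1$, $O(x)$ raises $h_x$ by one and commutes with the other $h$'s. For $|x|=1$, it commutes with all of them.}

The cubic terms $\psi^\dagger_{p_3}\psi_{p_2}\psi_{p_1}$ in $[D,\psi_0]$ have $p_1+p_2-p_3=0$ or $L$, never $-L$. So the $T$-raising part of $D$ commutes with $\psi_0$. In terms of $e_l=\sum x^l\bar xS_x^+$ and $G_l=\sum x^lS^3_x$, a block of $\psi_0$ obeys $e_0\xi=0$.

Now sort the equation $({\sf D}-s')({\sf D}-s'-1)\xi=0$ by the value of ${\sf T}$. The component $s+1$ gives $e_0G_1\xi=0$, that is, $e_1\xi=0$. The component $s$ shows that $(G_1^2-\frac12G_2)\xi$ is a combination of $\xi$ and $G_1\xi$. If $e_l\xi=e_{l+1}\xi=0$, applying $e_l$ to this relation gives $\frac32e_{l+2}\xi=0$. By induction every $e_l$ annihilates $\xi$, and hence so does every $S^+_x$.

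By (A), $\xi$ is then either a singlet for all $x$, or the top of a doublet for one $x$ and a singlet for the rest. In the first case it changes $T_0$ by $\alpha'-\alpha=(1-1/L)/2$. In the second case $\alpha'-\alpha=-1/(2L)$ and $\beta'=\beta$. The parts $\psi_0^{(\pm)}$ then change $h_x$ by $\pm1$ and $T_0$ by $(\pm x-1/L)/2$. The reflection $p\to L-1-p$ sends $(T,D,x)$ to $(-T,D,-x)$ and gives the statements for $\psi_{L-1}$. This proves (B).

We can now determine which spins occur. A state with $K$ singly occupied sites can be written as
\begin{equation}
\sum_{y,\tau}\Psi(y,\tau)\prod_{i\le K}c^\dagger_{y_i\tau_i}
\prod_{i>K}\eta_{\tau_i}(y_i)|0\rangle,\qquad
\eta_\circ=1,\quad \eta_\bullet(y)=y\,c^\dagger_{y\uparrow}c^\dagger_{y\downarrow}.
\end{equation}
Here $y$ runs over the orderings of $z_1,\dots,z_L$. The function $\Psi$ is antisymmetrized in the first $K$ pairs $(y_i,\tau_i)$ and symmetrized in the others. By (\ref{gauge}), $LT_0$ exchanges a spin at $z_j$ with an empty site at $z_i$ with amplitude $z_i/(z_j-z_i)$. For a doubly occupied site the amplitude is $z_j/(z_j-z_i)$, and the factor $y$ in $\eta_\bullet$ makes the two equal. If $P_{il}$ exchanges $y_i$ and $y_l$, then
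\begin{equation}
LT_0=\sum_{i\le K<l}Y_{il}=\sum_{i\le K}d_i,\qquad
Y_{il}=\frac{y_i}{y_l-y_i}P_{il},\qquad
d_i=\sum_{l>i}Y_{il}-\sum_{l<i}Y_{li}.
\end{equation}
The $d_i$ are the commuting Dunkl operators of the Haldane-Shastry chain \cite{BGHP}. They are Hermitian and satisfy
\begin{equation}
P_{i,i+1}d_i-d_{i+1}P_{i,i+1}=-1,\qquad \Theta d_{i+1}=d_i\Theta ,
\label{hecke}
\end{equation}
while $P_{i,i+1}$ commutes with the other $d$'s. In the second relation the indices are taken modulo $L$, and $(\Theta\Psi)(y)=y_L^{-1}\Psi(y_L,y_1,\dots,y_{L-1})$ is the cyclic operator used for nonsymmetric Jack polynomials \cite{KS}.

Label a joint eigenfunction $\phi$ by the word $(m_1,\dots,m_L)$, where $d_i\phi=[m_i-(L+1)/2]\phi$. The constant function has the word $(1,\dots,L)$. By (\ref{hecke}), $\Theta$ moves the first letter to the end. Likewise $[P_{i,i+1}-(m_{i+1}-m_i)^{-1}]\phi$ has the letters $m_i,m_{i+1}$ exchanged. Its squared norm is $[1-(m_{i+1}-m_i)^{-2}]\|\phi\|^2$, so it vanishes exactly when the two letters are consecutive integers.

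These moves connect all permutations. Indeed, in a cyclic word the block $1,\dots,m$ can be carried to the right until it meets $m+1$, and this can be repeated for each $m$. The $L!$ permutations therefore label an orthogonal basis of functions of $y$.

Define commuting projectors in this basis. Let $\nu_m=1$ when $m$ is among the first $K$ letters, and let $\delta_\mu=1$ when $\mu+1$ stands to the left of $\mu$. They commute with permutations inside the two blocks of coordinates, so they act on Fock space. With $X_m=1-(2m-1)/L$,
\begin{equation}
T_0=-\frac12\sum_{m=1}^LX_m\nu_m,\qquad D=\frac L4-\frac12\sum_{m=1}^L\nu_m .
\label{nu}
\end{equation}
On states without double occupancy, $WT_0$ is the $U=\infty$ Hamiltonian, and (\ref{nu}) is the spectrum of Ref.~\cite{Wang}. The link to finite $U$ is the following identity.

{\bf (C)} {\it We have $h_{x_\mu}=\delta_\mu-\nu_{\mu+1}$ for $1\le\mu<L$, and $h_x=0$ for all other $x$.}

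An operator of type I turns a spin label into $\circ$ or $\bullet$, with no factor depending on $y$. By antisymmetry it may be taken to act on the $K$th label. It then lowers $\nu_m$, with $m=m_K$, and preserves every $\delta_\mu$. This term changes $T_0$ by $X_m/2$, so it is $O(x_{m-1})$.

An operator of type II carries an extra factor $y^{-1}$. Let it act on the first label, and renumber that label as the last. Its action on the coordinates is then $\Theta$. With $m=m_1$, it lowers $\nu_m$, lowers $\delta_{m-1}$ if $m>1$, and raises $\delta_m$ if $m<L$. This term is $O(x_m)$.

Comparison with (B) shows that the two sides of (C) have the same commutators with all these operators and their adjoints. These generate the whole fermion algebra, because
\begin{equation}
L\{\psi^{(-)}_{0\bar\sigma},\psi^\dagger_{L-1,\bar\sigma}\}=\sum_jz_jn_{j\sigma}
=\rho_{1\sigma}+\psi^\dagger_{L-1,\sigma}\psi_{0\sigma},\qquad
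\rho_{l\sigma}=\sum_{p=0}^{L-1-l}\psi^\dagger_{p\sigma}\psi_{p+l,\sigma},
\label{rho}
\end{equation}
and commutation with $\rho_{1\sigma}$ turns $\psi_{p\sigma}$ into $-\psi_{p+1,\sigma}$. The two sides of (C) thus differ by a constant. Both vanish on the empty lattice, which proves (C).

It follows that a sector has spin $\frac12$ at certain points $x_\mu$ and spin zero elsewhere. In the first case we say that it has a {\it pair} at $\mu$, occupying the positions $\mu$ and $\mu+1$. By the definitions of $\nu$ and $\delta$, the value $h_{x_\mu}=1$ forces $\nu_\mu=\nu_{\mu+1}=0$, and $h_{x_\mu}=-1$ forces $\nu_\mu=\nu_{\mu+1}=1$. The $h$'s of different pairs take their signs independently, so pairs cannot overlap.

Given a sector with $R$ pairs and $N_e$ electrons, set $h=-1$ on every pair. Choose a joint eigenvector of the $\nu_m$ with these values of $h$ and the same $\alpha,\beta,N_e$. Call an unpaired position with $\nu_m=1$ a {\it spinon}, and let $N_s$ be their number. Then $K=2R+N_s$ is at most $N_e$ and has the same parity. Equations (\ref{ons}), (\ref{zero}) and (\ref{nu}) give
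\begin{equation}
\alpha=-\frac12\sum_{\rm spinons}X_m-\frac12\sum_{\rm pairs}x_\mu,\qquad
\beta=\frac L4-\frac{N_s+R}{2}.
\label{center}
\end{equation}
The eigenstates of $H$ are products of spinors, with a lower and an upper choice for each pair. To each of them we attach its energy $E$ and an eigenvalue $\Lambda$ of $T$ in the same sector, using the same signs:
\begin{equation}
E=W\alpha+U\beta+\frac12\sum_{\rm pairs}(\pm\epsilon_\mu),\qquad
\Lambda=\alpha+\frac12\sum_{\rm pairs}(\pm1).
\label{levels}
\end{equation}
These energies have the form conjectured in Ref.~\cite{GR}.

We turn to the ground state and the bound $\omega_*$. A spinon or pair contributes to $\Lambda$ at least $-(1+X_m)/4$ for each position $m$ that it occupies, with equality only for lower pairs. For $N_e=N$, the lowest value this allows is $M^2/L-M$, and it requires lower pairs at $1,3,\dots,N-1$. The Fermi sea $|F\rangle$ is the only $N$-electron state with this value of $T$. Hence exactly one $N$-electron sector has these pairs, and it contains $|F\rangle$. For the moment let $\Omega$ denote its lowest eigenstate.

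{\bf (D)} {\it Every eigenstate (\ref{levels}) with $N_e\le N$ satisfies
\begin{equation}
E-E_\Omega\ge\Delta(\Lambda-\Lambda_\Omega)+(N-N_e)\gamma,\qquad
\gamma=\omega_F+\Delta k_F/2\pi .
\label{bound}
\end{equation}
For $N_e=N$, equality holds only for $\Omega$.}

Put $\ell(x)=[(W-\Delta)x+U]/2$ and $g=(\epsilon-\Delta)/4-\ell/2$. The function $g$ is strictly concave and vanishes at $x_F$ and $1$. Both $\ell$ and $\ell+g$ are increasing. Also $\ell+g\ge0$ at $x=-1$, so $\gamma=\ell(x_F)\ge0$. By (\ref{center}) and (\ref{levels}), the quantity $UL/4-E+\Delta\Lambda$ is a sum of gains. The gain is $\ell(X_m)$ for a spinon, $2\ell_\mu+2g_\mu$ for a lower pair, and $-2g_\mu$ for an upper pair.

Assign $\gamma_m=\gamma$ to each position $m>N$. For $m\le N$, let $\mu$ and $\mu'$ be the odd and even members of $\{m-1,m\}$, and assign
\begin{equation}
\gamma_m=\ell(X_m)+g_{\mu'}+\big[g_\mu-\tfrac12(g_{\mu-1}+g_{\mu+1})\big].
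\end{equation}
The bracket is positive and $g_{\mu'}\ge0$, so $\gamma_m>\gamma$. Compare each gain with the sum of $\gamma_m$ over the positions occupied. The two are equal for a lower pair at odd $\mu<N$. The gain is strictly smaller for a lower pair at even $\mu<N$ and for a spinon at $m\le N$. Any other spinon or lower pair gains at most $\gamma$ per position, by monotonicity. So does an upper pair, since $-g\le0$ for $x\ge x_F$ and $-g\le\ell\le\gamma$ for $x<x_F$.

At most $N_e$ positions are occupied, so the total gain is at most $\sum_{m\le N}\gamma_m-(N-N_e)\gamma$. The first sum is the gain of $\Omega$, and only lower pairs at $1,3,\dots,N-1$ attain it. This proves (D). Since $\Lambda\ge\Lambda_\Omega$ for $N_e=N$, the state $\Omega$ is the unique ground state.

Suppose now that $\langle\Phi|\psi_{p\uparrow}|\Omega\rangle\ne0$. The eigenvalues of $T$ in one sector differ by integers, so $\Lambda-\Lambda_\Omega=j-k_p/2\pi$ with $j$ an integer. For $N-1$ electrons, $T\ge\Lambda_\Omega-k_{M-1}/2\pi$. Hence $j\ge0$, and $j\ge1$ if $p\ge M$. When $j\ge1$, (\ref{bound}) gives $E-E_\Omega\ge\omega_*(k_p)$. These states make up $A'$.

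When $j=0$, all pairs of $\Phi$ are lower, since otherwise $\Lambda-1$ would be an eigenvalue of $T$ below its minimum. The block $\xi$ then has $s=(M-R)/2$. Statement (A) and $2R\le N-1$ force $R=M-1$, $s=\frac12$ and $N_s=1$.

We now evaluate this block. Equation (\ref{block}) below and its product evaluation are those of Iorgov {\it et al.} \cite{Iorgov}, in a different normalization. Their uniqueness proof assumes generic labels, whereas ours can coincide, so we give a direct derivation.

Consider a pair common to both sectors. It supplies two spins with the same $x$. The double pole of $J^-(\zeta)^2\xi=0$ removes their $\uparrow\uparrow$ component. The condition $J^+(\zeta)\xi=0$ then removes the other two triplet components in turn. Only the singlet remains, which is the identity operator on that pair, and we may discard it.

There remain $2r-1$ distinct labels. Of these, $r$ belong to $\Omega$ and receive $\sigma_i=1$, while $r-1$ belong to $\Phi$ and receive $\sigma_i=-1$. Let $\xi_S$ be the component whose up spins form the set $S$, with $|S|=r$. For any set $S'$ of size $r-1$, the residues of $J^-(\zeta)^2\xi=0$ give
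\begin{equation}
\sum_{l\notin S'}\frac{\bar x_l\,\xi_{S'\cup\{l\}}}{x_i-x_l}=0\qquad(i\in S').
\end{equation}
This is a Cauchy system of rank $r-1$ in $r$ unknowns. It is solved by
\begin{equation}
\xi_S=C\prod_{i\in S}\frac1{\bar x_i}\prod_{i\in S,\ l\notin S}\frac1{x_i-x_l},
\label{block}
\end{equation}
because each sum becomes a divided difference of order $r-1$ of a polynomial of degree $r-2$. Single exchanges connect all the sets $S$, so one constant $C$ serves for all of them.

The matrix element $\langle\Phi|\psi_{p\uparrow}|\Omega\rangle$ is the overlap of $\xi$ with a product of unit spinors $(u_i,v_i)$. These are eigenvectors of $2[(W+Ux_i)S^3+U\bar x_iS^1]$ with eigenvalues $\lambda_i=\sigma_i\epsilon(x_i)$. The sign is positive for the spins of $\Omega$ because they enter through the dual space. Laplace expansion writes the overlap as
\begin{equation}
\pm C\prod_i\frac{u_i}{\bar x_i}\;
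\frac{\det\big(1,x_i,\dots,x_i^{r-1},\kappa_i,\kappa_ix_i,\dots,\kappa_ix_i^{r-2}\big)}
{\prod_{i<l}(x_l-x_i)},
\end{equation}
where $\kappa_i=\bar x_iv_i/u_i=(\lambda_i-W-Ux_i)/U$. Since $2WUx_i=\lambda_i^2-W^2-U^2$, column operations turn the numerator into a Vandermonde determinant in the $\lambda_i$. The overlap equals
\begin{equation}
\pm C\,(2WU)^{r(r-1)}U^{1-r}\prod_i\frac{u_i}{\bar x_i}
\prod_{i<l}\frac1{\lambda_i+\lambda_l}.
\end{equation}
The matrix element between $|F\rangle$ and the lowest $T$-eigenvector $|F'\rangle$ of the final sector is $\xi_S$ with $S=\{i:\sigma_i=1\}$. We divide by it, and use $u_i^2=\chi/(2\epsilon)$ for $\sigma_i=1$ and $u_i^2=U^2\bar x_i^2/(2\epsilon\chi)$ for $\sigma_i=-1$. The result is
\begin{equation}
|\langle\Phi|\psi_{p\uparrow}|\Omega\rangle|^2=|\langle F'|\psi_{p\uparrow}|F\rangle|^2
\prod_i\chi(x_i)^{\sigma_i}
\prod_{i,l}[\epsilon(x_i)+\epsilon(x_l)]^{-\sigma_i\sigma_l}.
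\label{ratio}
\end{equation}

It remains to resolve the free-fermion state $\psi_{p\uparrow}|F\rangle$ into sectors, for $p<M$. By the lower bound on $T$, each component is a lowest vector $|F'\rangle$ of the kind just considered. Fourier transformation of $D$ gives
\begin{equation}
LD_0=(N_\uparrow-L/2)(N_\downarrow-L/2)
+\sum_{l\ge1}\big(\rho^\dagger_{l\uparrow}\rho_{l\downarrow}
+\rho^\dagger_{l\downarrow}\rho_{l\uparrow}\big).
\label{d0}
\end{equation}
Take $N_\uparrow=M-1$ and $N_\downarrow=M$, and consider the Slater states whose $\sum p$ exceeds its minimum by $d\le M-1$. They are labelled by all pairs of partitions of total size $d$, since every such partition fits in the band. Bosonization is therefore exact on them. Identify them with products of Schur functions. By the Murnaghan-Nakayama rule \cite{Mac}, within these degrees $\rho^\dagger_{l\sigma}$ multiplies by the power sum $\theta_{l\sigma}$, and $\rho_{l\sigma}=l\,\partial/\partial\theta_{l\sigma}$.

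In the variables $\theta_l^\pm=(\theta_{l\uparrow}\pm\theta_{l\downarrow})/\sqrt2$, each of degree $l$, the sum in (\ref{d0}) is the degree in $\theta^+$ minus the degree in $\theta^-$. Up to sign, $\psi_{p\uparrow}|F\rangle$ is the elementary symmetric function of degree $d=M-1-p$ in the up-spin variables. It equals $\sum_{a+b=d}|a,b\rangle$, where
\begin{equation}
|a,b\rangle=f_a(\theta^-)f_b(\theta^+),\qquad
\sum_af_a(\theta)\zeta^a=\exp\sum_{l\ge1}\frac{(-1)^{l-1}\theta_l\zeta^l}{\sqrt2\,l}.
\end{equation}
We have $\sum_a\|f_a\|^2\zeta^a=(1-\zeta)^{-1/2}$, so $|a,b\rangle$ has squared norm $w_aw_b$. It is an eigenvector of $T$ and $D_0$. Comparing its eigenvalues with (\ref{zero}) and (\ref{center}) shows that every sector in which it has a component satisfies
\begin{equation}
\sum_{\rm pairs}\mu=M(M-1)+b-a,\qquad m=2a+1,
\label{sums}
\end{equation}
where $m$ is the position of the spinon.

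All pairs in these sectors have $\mu<N$. For $a+b=M-1$ the operator is $\psi_0$, and by (B) it merely removes one pair of $\Omega$. Now use $|a,b-1\rangle=(\rho_{1\uparrow}+\rho_{1\downarrow})|a,b\rangle$. By (\ref{rho}), this operator is quadratic in band-edge operators. The number of pairs is $M-1$ before and after, so by (B) at most one pair moves. By (\ref{sums}), it moves from $\mu$ to $\mu-1$. Descending induction on $b$ proves the claim.

The spinon and the pairs thus occupy all but one of the positions $1,\dots,N$. Equation (\ref{sums}) places the vacancy, which is the holon, at $N-2b$. The pairs between the spinon and the holon sit at even $\mu$, and the others coincide with those of $\Omega$. So the labels in (\ref{ratio}) are the $x_\mu$ with $\mu\in I$, and their signs are $\sigma_\mu$. Summing (\ref{ratio}) over the sectors with these data gives $w_aw_bZ_{ab}$, and (\ref{levels}) gives $\omega_{ab}$. This proves (\ref{main}) and (\ref{weights}).

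For the thermodynamic limit, put $x_s=x_{2a+1}$ and $x_h=x_{N-2b-1}$, so that $x_s-x_h\to q$. For smooth $f$,
\begin{equation}
\sum_{\mu\in I}\sigma_\mu f(x_\mu)=\tfrac12[f(x_s)+f(x_h)]+O(1/L),
\end{equation}
because the error is half a sum of second differences. Apply this to $\epsilon$, to $\ln\chi$, and to $\ln[\epsilon(x)+\epsilon(x')]$ in each variable. We obtain
\begin{equation}
\omega_{ab}\to\frac{\epsilon_s+\epsilon_h-Wq}{4},\qquad
Z_{ab}\to Z(x_s,x_h)=\frac{[\chi(x_s)\chi(x_h)]^{1/2}}
{(4\epsilon_s\epsilon_h)^{1/4}(\epsilon_s+\epsilon_h)^{1/2}}.
\label{limit}
\end{equation}
The convergence is uniform when $\Delta>0$. For $n=1$ and $U>W$, $\chi$ vanishes at $x=-1$, and the convergence is uniform away from that point. This suffices, because $Z_{ab}$ stays bounded: monotonicity of $\chi$ gives $\prod\chi_\mu^{\sigma_\mu}\le\chi(x_s)$.

Since $w_a\sim(\pi a)^{-1/2}$ and $\sum_{a+b=d}w_aw_b=1$, the weights $w_aw_b$ tend to the probability measure $dx_h/[\pi\sqrt{(1-x_s)(x_h-x_F)}]$. At fixed $q$ we have $d\omega/dx_h=WU(\epsilon_s+\epsilon_h)/(4\epsilon_s\epsilon_h)$, which gives (\ref{closed}). Combining (\ref{limit}) with $\epsilon_s^2-\epsilon_h^2=2WUq$ gives (\ref{param}). The theorem is proved.

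The window in which $A=A_0$ can be wide. In terms of $q$, its boundary is $\omega_*=\epsilon_F/2+\Delta(1-q/4)$, and $\omega_+-\omega_*$ decreases with $q$. The whole band therefore lies in the window for every $k<k_F$ precisely when $W+U\le\epsilon_F+2\Delta$. This simplifies to
\begin{equation}
U\le\frac{W}{n(1+n)} ,
\end{equation}
which is $U\le W/2$ at half-filling and $U\le4W/3$ at quarter-filling. For larger $U$ in the metal, the window still contains a finite neighborhood of the Fermi point.

Near that point, with $k'=k_F-k$ and $\omega'=\omega-\omega_F$, the result reduces to the Luttinger form \cite{LL} with its amplitude determined:
\begin{equation}
A\simeq\frac{Z(1,x_F)}{\pi\sqrt{(\omega'-v_sk')(v_ck'-\omega')}},\qquad
v_s=\frac{tW}{W+U},\quad v_c=t\Big(1+\frac U{\epsilon_F}\Big).
\end{equation}
At half-filling, particle-hole symmetry equates the addition spectrum at $k$ with the removal spectrum at $-k$. For $U<W$ the full spectral function is then known at every momentum for $|\omega|<(W-U)/2$. The density of states per spin at the Fermi level is
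\begin{equation}
\frac{Z(1,-1)}{2\pi\sqrt{v_sv_c}}=\frac1W\Big(1-\frac{U^2}{W^2}\Big)^{3/4}.
\end{equation}

As a last remark, the weights (\ref{weights}) hold in the Mott insulator too. At $n=1$ and $U\to\infty$ they give $w_aw_bZ_{ab}\to(2/L)(M-a)w_aw_{M-a}$. This agrees with the finite-size weight that Kato obtained from Jack polynomials, Eq.~(20) of Ref.~\cite{Kato}. In the insulator, however, $\Delta=0$ and the window closes. Equation (\ref{closed}) is then the exact contribution of the principal band, but only a lower bound on $A$. We have not evaluated the remainder $A'$, nor the addition spectrum for $n<1$.

\end{document}
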